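\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate,times,array}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,twoside,outer=1.3in,vmargin=1.3in]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{LE}[THM]{Lemma}
\newtheorem{PR}[THM]{Proposition}
\newtheorem{CN}[THM]{Conjecture}
\newtheorem{RE}[THM]{Remark}
\newtheorem{DE}[THM]{Definition}
\newcounter{claim_nb}[THM]
\newtheorem{CLM}[claim_nb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\cuboid}{\mathrm{cuboid}}

\title{The integrality gap of $k$-wise intersecting clutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abdi, Cornu\'{e}jols, Huynh and Lee conjectured that, for some constant $k$, no $k$-wise intersecting clutter is ideal, and they proved this for binary clutters. We ask how far from ideal such a clutter has to be. We show that a $k$-wise intersecting binary clutter has integrality gap $\Omega(\sqrt{\log k})$. For binary clutters, therefore, any constant bound on the gap can take the place of idealness. The proof uses neither the $8$-flow theorem nor a matroid decomposition theorem. It rests on a density theorem: a simple binary matroid of density $2^{\Omega(g^2)}$ has a minor of girth more than $g$ and density more than two. For general clutters the opposite happens, as there are $k$-wise intersecting clutters with arbitrarily large covering number and gap arbitrarily close to one. The conjecture itself remains open.
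\end{abstract}

\section{Introduction}

A {\it clutter} $\cC$ over a finite {\it ground set} $V$ is a family of pairwise incomparable subsets of $V$, its {\it members}. We assume throughout that $\cC$ has a member, and that no member is empty. A {\it cover} is a set that meets every member, and the minimal covers form the {\it blocker} $b(\cC)$. It is a standard fact that $b(b(\cC))=\cC$. For $w\in\mathbb{R}^V_+$, let $\tau(\cC,w)$ be the minimum weight of a cover, and let
$$
\tau^\star(\cC,w):=\min\left\{w^\top x \;:\; x(C)\geq 1~~\forall C\in\cC,~ x\geq{\bf 0}\right\}.
$$
The {\it covering number} of $\cC$ is $\tau(\cC):=\tau(\cC,{\bf 1})$.

\begin{DE}
The \emph{integrality gap} of $\cC$, denoted $\gap(\cC)$, is the least $\gamma$ such that $\tau(\cC,w)\leq\gamma\cdot\tau^\star(\cC,w)$ for all $w\in\mathbb{R}^V_+$. The clutter is \emph{ideal} if $\gap(\cC)=1$.
\end{DE}

\begin{DE}[\cite{ACHL}]
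$\cC$ is \emph{$k$-wise intersecting} if $\tau(\cC)\geq 2$ and any $k$ or fewer members share an element.
\end{DE}

A clutter with this property is very far from having two disjoint members. Abdi, Cornu\'{e}jols, Huynh and Lee predicted that the property is eventually incompatible with idealness.

\begin{CN}[\cite{ACHL}]\label{con}
For some integer $k\geq 4$, no $k$-wise intersecting clutter is ideal.
\end{CN}

They showed that the conjecture amounts to a universal bound on the chromatic number of ideal clutters, and that it would follow from Seymour's 1975 conjecture on quarter-integral packings (see \cite{Schrijver}, \S79.3e). Their main result concerns {\it binary} clutters, those in which every member meets every minimal cover an odd number of times~\cite{Lehman64}.

\begin{THM}[\cite{ACHL}]\label{achl}
No $4$-wise intersecting binary clutter is ideal, but some $3$-wise intersecting binary clutter is.
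\end{THM}

Later work has studied dyadic packings of value two~\cite{ACGT}, the geometry of cores~\cite{ACS}, the size of cube-ideal sets~\cite{ACDD}, and a local form of Seymour's dyadic conjecture~\cite{AGT}. As far as we know Conjecture~\ref{con} is still open, and \emph{we do not settle it here}. We answer a question that lies behind it: does the intersection property clash with the exact integrality of the linear program, or already with its being a good approximation?

The proof of Theorem~\ref{achl} gives no answer. It relies on Seymour's decomposition of the binary matroids with the sums of circuits property~\cite{Seymour81} in order to reach Jaeger's $8$-flow theorem~\cite{Jaeger}, and that decomposition is a statement about exact integrality. Our main result is that, for binary clutters, exactness only affects the constant.

\begin{THM}\label{main}
Let $\cC$ be a binary clutter with $\tau(\cC)\geq 2$, and let $g:=\lceil 10\cdot\gap(\cC)\rceil$. Then $\cC$ has at most $2^{8g^2}+1$ members with empty intersection. In particular, a $k$-wise intersecting binary clutter has integrality gap at least $\frac{1}{32}\sqrt{\log_2 k}$.
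\end{THM}

For ideal binary clutters, Theorem~\ref{achl} of course has the better constant. We do not know the true rate at which the gap grows with $k$, but it is at most linear.

\begin{PR}\label{upper}
For every $k\geq 2$, there is a $k$-wise intersecting binary clutter with integrality gap at most $k+1$.
\end{PR}

Without the binary hypothesis, no result of this kind holds, even if the covering number is required to be large.

\begin{THM}\label{barrier}
For all integers $k,t\geq 2$ and every $\varepsilon>0$, there is a $k$-wise intersecting clutter $\cC$ with $\tau(\cC)\geq t$ and $\gap(\cC)\leq 1+\varepsilon$.
\end{THM}

So a proof of Conjecture~\ref{con} must be able to tell gap $1$ from gap $1+\varepsilon$, and this remains so if one first reduces to large covering number.

\paragraph{Dense binary matroids.} We write $|M|$ for the number of elements of a matroid $M$, and $r(M)$ for its rank. The heart of Theorem~\ref{main} is the following statement.

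\begin{THM}\label{dense}
Let $g\geq 10$ be an integer, and let $M$ be a simple binary matroid with $|M|>2^{8g^2}r(M)$. Then $M$ has a minor $N$ with $|N|>2r(N)$ and no circuit of size at most $g$.
\end{THM}

The constant has to be at least exponential in $g$. Indeed, a graphic $N$ as above yields a graph of minimum degree at least three and girth more than $g$, which has at least $2^{\lfloor g/2\rfloor}$ vertices, so the cycle matroid of a smaller complete graph has no such minor.

The closest earlier result is due to Geelen and Whittle~\cite{GW}, who extended a theorem of Mader~\cite{Mader} by showing that dense matroids over a finite field have an $M(K_t)$ minor. Together with the dense graphs of large girth of Erd\H{o}s~\cite{Erdos}, this gives Theorem~\ref{dense} with \emph{some} function of $g$. Nelson, Norin and Rivera Omana~\cite{NNO} made the required density singly exponential in $t$. However, $t$ must be exponential in $g$, and projective geometries show that the density must be exponential in $t$, so this route cannot do better than a doubly exponential bound. Our proof is direct and self-contained. Its counting of triangles in a minor-minimal dense matroid is inspired by the arguments of \cite{Mader} and \cite{NNO}.

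\subsection{Paper outline}

\begin{center}
\begin{tabular}{ | m{0.4cm} | m{13.4cm} |}
\hline
\S\ref{sec:gap} & We express the gap through the width-length inequality, and record how it behaves under blockers, minors and products. \\
\hline
\S\ref{sec:barrier} & We prove Theorem~\ref{barrier} using products of Kneser graphs. We also obtain ideal $3$-wise intersecting clutters of arbitrarily large covering number. \\
\hline
\S\ref{sec:dense} & We prove Theorem~\ref{dense}. \\
\hline
\S\ref{sec:proof} & We show that a small gap rules out dense minors of large girth, and deduce Theorem~\ref{main}. We also prove Proposition~\ref{upper}. \\
\hline
\S\ref{sec:apps} & We apply the results to colourings and to dyadic fractional packings. \\
\hline
\end{tabular}
\end{center}

\section{The gap and the width-length inequality}\label{sec:gap}

In this section, we collect three properties of the integrality gap. For ideal clutters they are classical, and the proofs carry over.

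For $\ell\in\mathbb{R}^V_+$, let $\lambda(\cC,\ell):=\min\{\ell(C):C\in\cC\}$, so that $\tau(\cC,w)=\lambda(b(\cC),w)$. The following is the quantitative form of Lehman's width-length inequality~\cite{Lehman79}.

\begin{RE}\label{wl}
$\gap(\cC)$ is the least $\gamma$ such that
$$\lambda(\cC,\ell)\cdot\tau(\cC,w)\leq\gamma\cdot \ell^\top w\qquad\forall\, \ell,w\in\mathbb{R}^V_+.$$
In particular, $\gap(b(\cC))=\gap(\cC)$.
\end{RE}
\begin{proof}
A vector $x\geq{\bf 0}$ is feasible for the linear program exactly when $\lambda(\cC,x)\geq 1$. By scaling, $\tau^\star(\cC,w)$ is the minimum of $\ell^\top w/\lambda(\cC,\ell)$ over all $\ell\geq{\bf 0}$ with $\lambda(\cC,\ell)>0$. This gives the first statement. The second follows because the displayed condition is symmetric in $\cC$ and $b(\cC)$.
\end{proof}

Given disjoint $I,J\subseteq V$, the {\it minor} $\cC\setminus I/J$ has ground set $V-(I\cup J)$, and its members are the minimal sets of the form $C-J$ with $C\in\cC$ and $C\cap I=\emptyset$. We say that $I$ is {\it deleted} and $J$ is {\it contracted}. We only consider minors that have a member and no empty member.

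\begin{LE}\label{minor}
If $\cC'$ is a minor of $\cC$, then $\gap(\cC')\leq\gap(\cC)$.
\end{LE}
\begin{proof}
Let $\cC'=\cC\setminus I/J$, let $\ell,w$ be nonnegative vectors on its ground set, and let $L:={\bf 1}^\top(\ell+w)$. Extend $\ell$ to $\hat\ell\in\mathbb{R}^V_+$ by $L$ on $I$ and $0$ on $J$. Extend $w$ to $\hat w\in\mathbb{R}^V_+$ by $0$ on $I$ and $L$ on $J$. Then $\hat\ell^\top\hat w=\ell^\top w$.

A member of $\cC$ either meets $I$ or contains a member of $\cC'$, so $\lambda(\cC,\hat\ell)\geq\lambda(\cC',\ell)$. A cover of $\cC$ either meets $J$ or contains a cover of $\cC'$, so $\tau(\cC,\hat w)\geq\tau(\cC',w)$. Now apply Remark~\ref{wl}.
\end{proof}

Let $\cC,\cD$ be clutters over ground sets $V,W$. Their {\it product} $\cC\circ\cD$ is the clutter over $V\times W$ whose members are the sets
$$\bigcup_{v\in C}\{v\}\times D_v,\qquad\text{where $C\in\cC$, and $D_v\in\cD$ for each $v\in C$.}$$

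\begin{LE}\label{product}
The following statements hold:
\begin{enumerate}
\item $b(\cC\circ\cD)=b(\cC)\circ b(\cD)$ and $\tau(\cC\circ\cD)=\tau(\cC)\cdot\tau(\cD)$,
\item $\gap(\cC\circ\cD)\leq\gap(\cC)\cdot\gap(\cD)$,
\item if $\cC$ and $\cD$ are $k$-wise intersecting, then so is $\cC\circ\cD$, and
\item if $\cC$ and $\cD$ are binary, then so is $\cC\circ\cD$.
\end{enumerate}
\end{LE}
\begin{proof}
{\bf (1)} For $X\subseteq V\times W$ and $v\in V$, let $X_v:=\{u\in W:(v,u)\in X\}$. Then $X$ misses a member of $\cC\circ\cD$ if, and only if, there is $C\in\cC$ such that no $X_v$, $v\in C$, is a cover of $\cD$. In other words, $X$ is a cover of $\cC\circ\cD$ if, and only if, $\{v:X_v\text{ is a cover of }\cD\}$ is a cover of $\cC$. Both equations follow.

{\bf (2)} Take $\ell,w\in\mathbb{R}_+^{V\times W}$, and let $\ell^v,w^v$ be their restrictions to $\{v\}\times W$. Put $\ell'_v:=\lambda(\cD,\ell^v)$ and $w'_v:=\tau(\cD,w^v)$. By (1) and two applications of Remark~\ref{wl},
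$$
\lambda(\cC\circ\cD,\ell)\cdot\tau(\cC\circ\cD,w)=\lambda(\cC,\ell')\cdot\tau(\cC,w')\leq\gap(\cC)\sum_{v\in V}\ell'_vw'_v\leq\gap(\cC)\cdot\gap(\cD)\cdot\ell^\top w.
$$

{\bf (3)} Given at most $k$ members of the product, the underlying members of $\cC$ share an element $v$, and the members of $\cD$ chosen at $v$ share an element $u$. Then $(v,u)$ is common to all of them. The covering number is at least two by (1).

{\bf (4)} By (1), the intersection of a member and a minimal cover of the product is a disjoint union of an odd number of sets, each of odd size.
\end{proof}

\section{Nearly ideal $k$-wise intersecting clutters}\label{sec:barrier}

In this section, we prove Theorem~\ref{barrier}. The {\it Kneser graph} $K(n,a)$ has the $a$-subsets of $[n]:=\{1,\ldots,n\}$ as its vertices, and two of them are adjacent when they are disjoint. We need two well-known results.

\begin{THM}[\cite{Lovasz}]\label{kneser}
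For integers $a,k\geq 1$, the chromatic number of $K(2a+k,a)$ is $k+2$.
\end{THM}

\begin{THM}[\cite{NT}]\label{half}
If every member of $\cC$ has size two and $w\geq{\bf 0}$, then $\tau^\star(\cC,w)$ is attained by a vector with entries in $\{0,\frac12,1\}$.
\end{THM}

The rounding below is the fractional version of an argument of Hochbaum~\cite{Hochbaum}.

\begin{proof}[Proof of Theorem~\ref{barrier}]
Let $a\geq 1$ be an integer, let $\mathcal{E}$ be the clutter of the edges of $K(2a+k,a)$, and let $\cD:=b(\mathcal{E})$ be the clutter of its minimal vertex covers. As $b(\cD)=\mathcal{E}$, we have $\tau(\cD)=2$. If at most $k$ vertex covers had empty intersection, then their complements would be stable sets covering all the vertices, contrary to Theorem~\ref{kneser}. So $\cD$ is $k$-wise intersecting.

\setcounter{claim_nb}{0}
\begin{CLM}
$\gap(\cD)\leq 1+\frac{k}{2a+k}$.
\end{CLM}
\begin{cproof}
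By Remark~\ref{wl}, it suffices to bound $\gap(\mathcal{E})$. Given $w\geq{\bf 0}$, let $x$ be an optimum as in Theorem~\ref{half}. Choose $i\in[2a+k]$ uniformly at random, and let
$$B:=\{A:x_A=1\}\cup\{A:x_A=\tfrac12,~i\notin A\}.$$
An edge with no end of value $1$ has two ends of value $\frac12$. These are disjoint sets, so one of them avoids $i$. Thus $B$ is a cover of $\mathcal{E}$. A vertex of value $\frac12$ lies in $B$ with probability $\frac{a+k}{2a+k}=\frac12\left(1+\frac{k}{2a+k}\right)$. Hence the expected weight of $B$ is at most $\left(1+\frac{k}{2a+k}\right)w^\top x$.
\end{cproof}

Choose $s$ with $2^s\geq t$, and let $\cC$ be the product of $s$ copies of $\cD$. By Lemma~\ref{product}, $\cC$ is $k$-wise intersecting, $\tau(\cC)=2^s$, and $\gap(\cC)\leq\left(1+\frac{k}{2a+k}\right)^s$. The last quantity is at most $1+\varepsilon$ once $a$ is large enough.
\end{proof}

Applying Lemma~\ref{product} in the same way to the ideal clutter of Theorem~\ref{achl}, we find that the constant $4$ in that theorem does not improve when the covering number is large.

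\begin{PR}
There are ideal $3$-wise intersecting binary clutters of arbitrarily large covering number.
\end{PR}

\section{Dense binary matroids}\label{sec:dense}

In this section, we prove Theorem~\ref{dense}.

We identify a simple binary matroid $M$ with a set of nonzero vectors in a vector space over $GF(2)$. A {\it triangle} is a subset of the form $\{x,y,x+y\}$. Let $T(M)$ be the number of triangles, and let $t_M(e)$ be the number of those containing $e$. The simplification of the contraction $M/e$, denoted $\si(M/e)$, is the image of $M-\{e\}$ in the quotient space by $e$. Each element of $\si(M/e)$ has one or two preimages in $M$, and two elements have the same image exactly when they form a triangle with $e$. Hence
\begin{equation}\label{count}
|\si(M/e)|=|M|-1-t_M(e).
\end{equation}

The plan is to find a minor containing a large set $L$ in which a constant fraction of the pairs add up to an element. A random sample from $L$ will then be linearly independent, and its pairwise sums will form a dense graph.

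\begin{proof}[Proof of Theorem~\ref{dense}]
Suppose for a contradiction that
\begin{quote}
$(\star)$\quad every minor $N$ of $M$ with no circuit of size at most $g$ satisfies $|N|\leq 2r(N)$.
\end{quote}
Let $m:=64^g$ and $\beta:=2^{7g^2}$. As $g\geq 10$, we have
\begin{equation}\label{constants}
56\,m\,(2m+1)^g\leq 2^{6g^2+8g+6}\leq\beta\qquad\text{and}\qquad 3\beta+1\leq 2^{8g^2}.
\end{equation}

\setcounter{claim_nb}{0}
\begin{CLM}\label{growth}
A simple minor of $M$ of rank at most $m$ has at most $(2m+1)^g$ elements.
\end{CLM}
\begin{cproof}
Let $R$ be a maximal subset of the minor containing no circuit of size at most $g$. By $(\star)$, $|R|\leq 2m$. By maximality, every element of the minor is a sum of at most $g$ elements of $R$, and there are at most $(|R|+1)^g$ such sums.
\end{cproof}

\begin{CLM}\label{triangles}
$M$ has a simple minor $N$ with $T(N)>\beta|N|$.
\end{CLM}
\begin{cproof}
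By \eqref{constants}, we may choose a simple minor $N$ with $|N|>(3\beta+1)r(N)$ and with $|N|$ minimum. For each $e\in N$, minimality and \eqref{count} give
$$|N|-1-t_N(e)\leq(3\beta+1)(r(N)-1),$$
so $t_N(e)>3\beta$. Summing over $e$ gives $3T(N)>3\beta|N|$.
\end{cproof}

\begin{CLM}\label{link}
$M$ has a simple minor $N'$ with a subset $L$ such that $|L|>\beta$, and $x+y\in N'$ for at least $\frac17|L|^2$ ordered pairs $(x,y)\in L\times L$.
\end{CLM}
\begin{cproof}
Among the minors $N$ given by Claim~\ref{triangles}, choose one with $n:=|N|$ minimum, and write $T:=T(N)$. Pick $e\in N$ such that $t:=t_N(e)$ is minimum. Let $N':=\si(N/e)$, and let $L$ be the set of elements of $N'$ with two preimages. Then $|L|=t$.

We first estimate $t$. Deleting $e$ and using the minimality of $n$, we get $T-t\leq\beta(n-1)$. As $T>\beta n$, this shows that $t>\beta$. Moreover, $t\leq 3T/n$ by the choice of $e$, and $n\geq 2t+1$, so
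$$t\leq\frac{3(\beta n+t)}{n}<3\beta+\frac32\leq 4\beta.$$

Next, let $h$ be the number of triangles of $N'$ with at least two elements in $L$. A triangle of $N$ that avoids $e$ does not span $e$, so it maps onto a triangle of $N'$. A triangle of $N'$ is the image of at most four triangles of $N$, since the preimages of two of its elements determine the third. If it is the image of two distinct triangles, then these share at most one element, so it has at least two elements in $L$. Consequently,
$$T-t\leq T(N')+3h.$$
By the minimality of $n$ and \eqref{count}, we have $T(N')\leq\beta(n-1-t)$. Therefore,
$$3h>\beta n-t-\beta(n-1-t)>(\beta-1)t.$$
Two elements lie in at most one triangle, so the number of ordered pairs $(x,y)\in L\times L$ with $x+y\in N'$ is at least
$$2h>\frac{2(\beta-1)}{3}\,t\geq\frac{\beta-1}{6\beta}\,t^2\geq\frac{t^2}{7},$$
where we used $t\leq 4\beta$ and $\beta\geq 7$.
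\end{cproof}

\begin{CLM}\label{graph}
There is a simple graph $H$ with $m$ vertices and at least $\frac{1}{16}m(m-1)$ edges whose cycle matroid is a minor of $M$.
\end{CLM}
\begin{cproof}
Take $N'$ and $L$ from Claim~\ref{link}, and choose $x_1,\ldots,x_m\in L$ uniformly and independently at random. By Claim~\ref{growth}, the span of $x_1,\ldots,x_{i-1}$ contains at most $(2m+1)^g$ elements of $N'$. So by \eqref{constants}, the sequence $x_1,\ldots,x_m$ is linearly dependent with probability at most $m(2m+1)^g/\beta\leq\frac{1}{56}$.

Let $H$ be the graph on $[m]$ in which $i,j$ are adjacent if $x_i+x_j\in N'$. For each pair $i\neq j$, the probability that $i,j$ are adjacent and the sequence is linearly independent is at least $\frac17-\frac1{56}=\frac18$. Hence there is a linearly independent sequence for which $H$ has at least $\frac18\binom{m}{2}$ edges.

For this sequence, the vectors $x_i+x_j$ with $ij\in E(H)$ are the columns of the incidence matrix of $H$, written in the basis $x_1,\ldots,x_m$. They thus form a restriction of $N'$ isomorphic to the cycle matroid of $H$.
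\end{cproof}

We finish with the deletion method of Erd\H{o}s~\cite{Erdos}. Keep each edge of $H$ independently with probability $64/m$. In expectation, at least $4(m-1)$ edges are kept, while the expected number of kept cycles of length at most $g$ is at most
$$\sum_{j=3}^g\frac{m^j}{2j}\left(\frac{64}{m}\right)^j\leq 64^g=m.$$
Removing one edge from each such cycle, we obtain for some outcome a subgraph with at least $3m-4>2m$ edges and no cycle of length at most $g$. Its cycle matroid is a minor of $M$ of rank less than $m$, which contradicts $(\star)$.
\end{proof}

\section{Binary clutters}\label{sec:proof}

In this section, we prove Theorem~\ref{main} and Proposition~\ref{upper}. We recall the reduction to binary spaces in \S\ref{sec:cuboids}, relate the gap to girth in \S\ref{sec:girth}, and put the pieces together in \S\ref{sec:finish}.

\subsection{Cuboids of binary spaces}\label{sec:cuboids}

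For $S\subseteq\{0,1\}^n$, the clutter $\cuboid(S)$ has ground set $[n]\times\{0,1\}$, and a member $\{(i,p_i):i\in[n]\}$ for each $p\in S$. Some members have a common element precisely when the corresponding points {\it agree on a coordinate}. A {\it binary space} is a linear subspace of $GF(2)^n$. To {\it duplicate} an element of a clutter is to add a new element that belongs to exactly the same members.

The following reduction does not require idealness.

\begin{THM}[\cite{ACHL}, \S4.1 and \S5.4]\label{reduction}
Let $\cC$ be a binary clutter with $\tau(\cC)\geq 2$. Then there is a binary space $S$, whose points do not agree on a coordinate, such that some deletion minor of $\cC$ is obtained from $\cuboid(S)$ by duplicating elements.
\end{THM}

Given a binary space $S\subseteq\{0,1\}^n$, let $M(S)$ be the binary matroid on $[n]$ represented by a matrix with row space $S$. We use the following facts from linear algebra.
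\begin{itemize}
\item $|S|=2^{r(M(S))}$.
\item A set $X\subseteq[n]$ is independent in $M(S)$ if, and only if, every vector in $\{0,1\}^X$ extends to a point of $S$.
\item $M(S)$ has a loop if, and only if, the points of $S$ agree on a coordinate. Parallel elements correspond to coordinates that are equal throughout $S$.
\item For disjoint $Y,Z\subseteq[n]$, we have $M(S)\setminus Y/Z=M(S')$, where $S'$ consists of the restrictions to $[n]-(Y\cup Z)$ of the points of $S$ that vanish on $Z$.
\end{itemize}

\subsection{A small gap excludes dense minors of large girth}\label{sec:girth}

The counting at the end of the next proof is the sphere-covering bound. It is used in a similar way in~\cite{ACDD} to bound the size of cube-ideal sets.

\begin{LE}\label{girth}
Let $S\subseteq\{0,1\}^n$ be a binary space, and let $g$ be an integer with $g\geq 10\cdot\gap(\cuboid(S))$. Then every minor $N$ of $M(S)$ with no circuit of size at most $g$ satisfies $|N|\leq 2r(N)$.
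\end{LE}
\begin{proof}
Write $N=M(S)\setminus Y/Z=M(S')$ as above, and let $E:=[n]-(Y\cup Z)$.

\setcounter{claim_nb}{0}
\begin{CLM}
Every $q\in\{0,1\}^E$ is within Hamming distance $|E|/10$ of a point of $S'$.
\end{CLM}
\begin{cproof}
We may assume that $q\notin S'$. In $\cuboid(S)$, delete $(i,1)$ and contract $(i,0)$ for each $i\in Z$, contract both $(i,0)$ and $(i,1)$ for each $i\in Y$, and contract $(i,q_i)$ for each $i\in E$. Identify the remaining element $(i,1-q_i)$ with $i\in E$. The resulting minor $\cD$ has ground set $E$, and its members are the minimal sets of the form
$$\{i\in E:p_i\neq q_i\},\qquad p\in S'.$$
None of these is empty, and $\lambda(\cD,{\bf 1})$ is the distance from $q$ to $S'$.

Let $X\subseteq E$ have size at most $g$. Then $X$ is independent in $N$, so some $p\in S'$ agrees with $q$ on $X$, and $X$ is not a cover of $\cD$. Thus $\tau(\cD)>g$. By Remark~\ref{wl} with $\ell=w={\bf 1}$, and by Lemma~\ref{minor},
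$$\lambda(\cD,{\bf 1})\cdot g\leq\gap(\cD)\cdot|E|\leq\frac{g}{10}\,|E|,$$
as required.
\end{cproof}

A Hamming ball of radius $|E|/10$ has at most $2^{\eta|E|}$ points, where $\eta=0.468\ldots<\frac12$ is the binary entropy of $\frac1{10}$. The balls around the $2^{r(N)}$ points of $S'$ cover $\{0,1\}^E$, so $r(N)+|E|/2\geq|E|$.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Proposition~\ref{upper}}\label{sec:finish}

The last ingredient is Edmonds' matroid covering theorem.

\begin{THM}[\cite{Edmonds}]\label{edmonds}
Let $d\geq 1$ be an integer. If every subset $X$ of the elements of a matroid satisfies $|X|\leq d\cdot r(X)$, then the elements can be partitioned into $d$ independent sets.
\end{THM}

We prove a statement slightly stronger than Theorem~\ref{main}, which we will use again in \S\ref{sec:apps}.

\begin{PR}\label{subspace}
Let $\cC$ be a binary clutter with $\tau(\cC)\geq 2$, let $S$ be as in Theorem~\ref{reduction}, and let $d:=2^{8g^2}$ for $g:=\lceil 10\cdot\gap(\cC)\rceil$. Then there are $p^1,\ldots,p^d\in S$ such that every coordinate equals $1$ in at least one of them.
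\end{PR}
\begin{proof}
Contracting the duplicated elements shows that $\cuboid(S)$ is a minor of $\cC$. By Lemma~\ref{minor}, $g\geq 10\cdot\gap(\cuboid(S))$, and clearly $g\geq 10$.

The matroid $M(S)$ has no loop. Let $M$ be obtained from it by keeping one element of each parallel class. By Lemma~\ref{girth}, no minor of $M$ is as in the conclusion of Theorem~\ref{dense}. Applying that theorem to the restrictions of $M$, we get $|X|\leq d\cdot r(X)$ for every set $X$ of elements of $M$.

By Theorem~\ref{edmonds}, the elements of $M$ can be partitioned into independent sets $X_1,\ldots,X_d$. For each $j\in[d]$, choose $p^j\in S$ equal to $1$ throughout $X_j$. Since parallel elements correspond to equal coordinates, these points are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the notation of Proposition~\ref{subspace}, the points ${\bf 0},p^1,\ldots,p^d$ of $S$ do not agree on a coordinate. They give at most $d+1$ members of $\cuboid(S)$ with empty intersection. Duplicating elements preserves this property, and the members of a deletion minor of $\cC$ are members of $\cC$. This proves the first statement.

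If $\cC$ is $k$-wise intersecting, it follows that $k\leq d$. As $g\leq 11\cdot\gap(\cC)$, we get $\log_2k\leq 8g^2\leq 968\cdot\gap(\cC)^2$, and the second statement follows because $968<32^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
Let $S$ be the row space of the matrix over $GF(2)$ whose columns are all the nonzero vectors of length $k$. It is shown in \cite{ACHL}, \S5 and \S6, that $\cuboid(S)$ is binary and $k$-wise intersecting. It has $2^k$ members. By Chv\'{a}tal's analysis of the greedy algorithm~\cite{Chvatal}, a clutter with $\mu$ members has gap at most $1+\ln\mu$. Hence $\gap(\cuboid(S))\leq k+1$.
\end{proof}

\section{Two applications}\label{sec:apps}

In this last section, we translate our results into the language of colourings and of packings.

Suppose every member of $\cC$ has size at least two. The {\it chromatic number} $\chi(\cC)$ is the least number of classes in a partition of the ground set such that no class contains a member. For $k\geq2$, we have $\chi(\cC)\leq k$ if, and only if, $b(\cC)$ is not $k$-wise intersecting (\cite{ACHL}, \S3).

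\begin{THM}
Among clutters whose members have size at least two, the following statements hold:
\begin{enumerate}
\item Every binary clutter $\cC$ satisfies $\chi(\cC)\leq 2^{O(\gap(\cC)^2)}$.
\item For all $k,t\geq 2$ and $\varepsilon>0$, there is a clutter $\cC$ with $\gap(\cC)\leq1+\varepsilon$ and $\chi(\cC)>k$, all of whose members have size at least $t$.
\end{enumerate}
\end{THM}
\begin{proof}
Taking the blocker preserves the property of being binary, and it preserves the gap by Remark~\ref{wl}. Moreover, $\tau(b(\cC))$ is the minimum size of a member of $\cC$. So (1) is Theorem~\ref{main} applied to $b(\cC)$, and (2) holds for the blocker of the clutter in Theorem~\ref{barrier}.
\end{proof}

A {\it fractional packing} of $\cC$ assigns nonnegative weights to the members so that each element lies in members of total weight at most one. Its {\it value} is the sum of all the weights. A binary clutter with covering number at least two has a fractional packing of value two whose denominators are powers of two~\cite{ACGT}. These denominators are unbounded in general, and they can be taken to be at most four in the ideal case~\cite{ACHL}. It turns out that the gap alone controls them.

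\begin{THM}
Let $\cC$ be a binary clutter with $\tau(\cC)\geq2$, and let $d:=2^{8g^2}$ for $g:=\lceil10\cdot\gap(\cC)\rceil$. Then $\cC$ has a fractional packing of value two in which every weight is an integer multiple of $2^{-(d-1)}$.
\end{THM}
\begin{proof}
Let $S_0$ be the span of the points $p^1,\ldots,p^d$ from Proposition~\ref{subspace}, and let $s\leq d$ be its dimension. Every coordinate is a nonzero linear function on $S_0$, so it takes each of the values $0,1$ on exactly half of the points. Assigning weight $2^{-(s-1)}$ to the member of $\cC$ corresponding to each point of $S_0$ thus gives a fractional packing of value two.
\end{proof}

We end with two questions. The first is whether the gap of a $k$-wise intersecting binary clutter is always $\Omega(k)$, which would match Proposition~\ref{upper}. The second is whether Theorem~\ref{main}, with any bound, extends to the {\it clean} clutters of~\cite{ACGT}. This class contains all binary clutters and all ideal clutters, so a positive answer would prove Conjecture~\ref{con}.

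\end{document}
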